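\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\op}{\operatorname}
\newcommand{\Spec}{\op{Spec}}
\newcommand{\Sym}{\op{Sym}}
\newcommand{\Res}{\op{Res}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\bG}{\mathbf G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bV}{\mathbf V}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}

\begin{document}
\title[Nakamura's compactification by resultants]
{A construction of Nakamura's compactification\\ by resultants}
\author{Claude}
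\date{Autonomous unpublished manuscript}
\keywords{Coarse moduli, Abelian variety, Torically stable quasi-abelian
scheme, Chow form, Resultant}

\begin{abstract}
We give a short proof of Nakamura's theorem that torically stable
quasi-abelian schemes with level $G(K)$-structure have a complete coarse
moduli space $SQ^{toric}_{g,K}$ over $\bZ[\zeta_N,1/N]$. Such a scheme is
determined up to isomorphism by a resultant formed from its Chow form. We
obtain the moduli space directly from this invariant. It is projective by
construction, and no existence theorem for quotients is used.
\end{abstract}
\maketitle

\section{Introduction}

The moduli scheme $A_{g,K}$ of abelian varieties with Heisenberg level
structure has two compactifications due to Nakamura. The boundary of the
first, $SQ_{g,K}$ \cite{N99}, parametrizes Kempf-stable degenerations, which
can be nonreduced. The second, $SQ^{toric}_{g,K}$ \cite{N01}, uses the reduced
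degenerations of Alexeev and Nakamura \cite{AN99}, called torically stable
quasi-abelian schemes (TSQASes). Our aim is an elementary construction of the
second.

Fix a symplectic group $K\simeq\bigoplus_{i=1}^g(\bZ/e_i\bZ)^{\oplus2}$ with
$e_1|e_2|\cdots|e_g$. Put $e_{\min}(K)=e_1$, $N=e_g$ and
$\cO=\bZ[\zeta_N,1/N]$, and let $G(K)$ be the finite Heisenberg group of $K$.

\begin{maintheorem}\label{main}
Assume $e_{\min}(K)\geq3$. On reduced algebraic spaces over $\cO$, the functor
of $g$-dimensional TSQASes with level $G(K)$-structure has a coarse moduli
space $SQ^{toric}_{g,K}$, which is a reduced projective $\cO$-scheme. In
particular it is a complete reduced separated algebraic space.
\end{maintheorem}

Apart from projectivity this is \cite[Theorem~1]{N01}. Projectivity is also
known, through the finite morphism to $SQ_{g,K}$ constructed in \cite{N10}.
The proof in \cite{N01}, expanded in \cite{N10} and revisited in \cite{N14},
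takes a quotient of a subscheme of an iterated Hilbert scheme. It identifies
the boundary fibres by comparing them with the Kempf-stable degenerations,
bounds the stabilizers by means of Delaunay cells, proves that the action is
proper, and then applies the theorem of Keel and Mori \cite{KM97}. Alexeev and
Knutson \cite{AK10} treat general reduced schemes finite over a projective
space. We adopt their point of view on the objects, but their construction also
goes through separatedness, finiteness of automorphisms and a quotient theorem.

We replace these steps by an elimination. A TSQAS $(Z,L)$ with level structure
has a canonical finite morphism to a fixed projective space. To embed $Z$ one
adjoins a tuple $w$ of sections of a power of $L$, and the problem is to get
rid of $w$. The coefficients of the Chow form of the image are homogeneous
polynomials in $w$. \emph{Since $Z$ is reduced, those of positive degree vanish
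simultaneously only at $w=0$.} So $w$ can be eliminated by a resultant. This
gives a point $c(Z)$ of a projective scheme, which varies algebraically with
$Z$ and determines $Z$ up to isomorphism. By stable reduction the values of $c$
form a closed set $C$, and $SQ^{toric}_{g,K}$ is a finite bijective cover of
$C$. Separatedness is automatic, and automorphism groups never enter. From the
theory of degenerations we use only Theorem~\ref{input}, which predates
\cite{N01} and is an input there as well.

Several ingredients have precedents. Encoding an orbit by the Chow form of its
closure is the idea of the Chow quotient \cite{Ka93}. Resultants serve as
nonvanishing invariants of endomorphisms of projective space in \cite{PST09}.
In \cite[Theorem~4.11]{AB04} a finite morphism to a Chow variety shows that a
moduli space already constructed is projective; for projectivity in the setting
of \cite{AK10} see \cite{HFJR}. Cutting orbits by finite slices is a standard
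device, used also in \cite{KM97}. Our last step is a weak normalization
\cite{AB69}; its descent property is known in greater generality \cite{R10},
and we prove the case we need.

The article is arranged as follows. Sections~\ref{s:deg}--\ref{s:red} recall
TSQASes, level structures and stable reduction. Section~\ref{s:inv} constructs
the invariant $c$. Sections~\ref{s:par} and~\ref{s:mod} deduce
Theorem~\ref{main}. Throughout, $e_{\min}(K)\geq3$, base schemes are noetherian
$\cO$-schemes, and $k$ is an algebraically closed field over $\cO$.

\section{Degenerating families of abelian varieties}\label{s:deg}

This section states the facts about degenerations that we use.

\subsection{The family $(P,\cL)$}
Let $R$ be a complete discrete valuation ring with fraction field $k(\eta)$ and
residue field $k(0)$, and put $S=\Spec R$. Let $A$ be a $g$-dimensional abelian
variety over $k(\eta)$, $L$ an ample invertible sheaf on it, and $K(L)$ the
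kernel of the polarization. After a finite base change and a change of origin,
$L$ is symmetric. After a further finite base change, the modified Mumford
construction of \cite{AN99} and \cite{N99} extends $(A,L)$ to a family
$(P,\cL)$ over $S$ with reduced closed fibre $(P_0,\cL_0)$.

A \emph{TSQAS} over $k$ is a pair of the form $(P_0,\cL_0)\otimes_{k(0)}k$. The
construction commutes with extension of $R$, so one may equally well require
$k=k(0)$. Abelian varieties are included, as the case of good reduction.

\begin{thm}[\cite{AN99}, \cite{N99}]\label{input}
Suppose that $N$ is invertible in $R$ and that $K(L)$ is geometrically
isomorphic to $K$. Then
\begin{enumerate}
\item $P$ is flat and projective over $S$, $\cL$ is ample, and $P_0$ is
geometrically reduced of pure dimension $g$;
\item $H^i(P_0,\cL_0^a)=0$ for $i,a>0$, and $\cL_0^a$ is very ample for
$a\geq2g+1$;
\item $\cL$ is generated by global sections;
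\item the theta group of $(A,L)$ extends to a group scheme $\cG(P,\cL)$ acting
on $(P,\cL)$. It is a central extension of a finite \'etale group scheme
$K(P,\cL)$ by $\bG_m$, with nondegenerate commutator form.
\end{enumerate}
\end{thm}

For (1) and (2) see \cite[\S\S3--5]{AN99} and \cite{N99}, and for (4) see
\cite[\S\S4, 5, 7]{N99}. For (3), the sheaf $\cL$ is pulled back from the
unnormalized Mumford family, on which it is very ample by
\cite[Theorem~6.3]{N99}. This is our only use of $e_{\min}(K)\geq3$. The
Heisenberg group $\cG(Z,L)$ of a TSQAS $(Z,L)$ over $k$ is
$\cG(P,\cL)\otimes k$.

\section{Level $G(K)$-structure}\label{s:lev}

\begin{defn}
Write $K=H\oplus H^\vee$ with $H=\bigoplus\bZ/e_i\bZ$, and put $d=|H|$. The
groups $G(K)\subset\cG(K)$ are $\mu_N\times K\subset\bG_m\times K$ with the law
\[
(a,z,\alpha)(b,z',\alpha')=(ab\,\alpha'(z),\,z+z',\,\alpha+\alpha').
\]
They act on $V=\bigoplus_{\xi\in H^\vee}\cO\,v(\xi)$ by
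$(a,z,\alpha)v(\xi)=a\,\xi(z)\,v(\xi+\alpha)$. Hence $K$ acts on
$\bP=\op{Proj}\Sym V$ and $G(K)$ acts on $O_\bP(1)$; these are the
\emph{standard} actions. An action of $G(K)$ has \emph{weight one} if each
$a\in\mu_N$ acts as the scalar $a$. A \emph{Heisenberg action} on a TSQAS
$(Z,L)$ over $k$ is the restriction to $G(K)$ of an isomorphism
$\cG(K)_k\simeq\cG(Z,L)$ which is the identity on $\bG_m$. Its image is the
finite Heisenberg group $G(Z,L)$.
\end{defn}

\begin{defn}[{\cite[\S3]{N01}}]\label{functor}
A \emph{TSQAS with level $G(K)$-structure} over a reduced scheme $T$ consists
of
\begin{enumerate}
\item[(i)] a proper flat morphism $\pi:Z\to T$, a relatively ample invertible
sheaf $L$, and a weight one action $\rho$ of $G(K)$ on $(Z,L)$, such that every
geometric fibre is a $g$-dimensional TSQAS with a Heisenberg action;
\item[(ii)] a finite $T$-morphism $\phi:Z\to\bP_T$ with
$\phi^*O(1)\otimes\pi^*\cN\simeq L$ for an invertible sheaf $\cN$ on $T$,
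equivariantly for some weight one action on $(\bP_T,O(1))$.
\end{enumerate}
Two of these are isomorphic if the triples $(Z,L,\rho)$ are, after twisting $L$
by an invertible sheaf from $T$. We write $F(T)$ for the set
$\mathcal{SQ}^{toric}_{g,K}(T)$ of isomorphism classes.

For a reduced algebraic space $T$, an element of $F(T)$ is given by an element
over an \'etale atlas $T_0$ whose two pullbacks to $T_0\times_TT_0$ agree. By
\'etale descent of morphisms, a morphism from $F$ to an algebraic space extends
uniquely from reduced schemes to reduced algebraic spaces. So we need only
consider schemes $T$.
\end{defn}

\begin{defn}
A \emph{$K$-family} over $T$ is a flat $T$-scheme $Z$ with an action of $K$ and
a finite $T$-morphism $\phi:Z\to\bP_T$ which is equivariant for the standard
action. Isomorphisms are equivariant isomorphisms over $\bP_T$. We always put
$L=\phi^*O(1)$, with its induced $G(K)$-action.
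\end{defn}

The next lemma is the rigidification of \cite{M66} and \cite{N01}.

\begin{lemma}\label{rigid}
Every triple as in Definition~\ref{functor}\,{\rm(i)} has a canonical morphism
$\phi$ as in {\rm(ii)}. It identifies $F(T)$ with the set of isomorphism
classes of $K$-families whose geometric fibres are TSQASes with a Heisenberg
action.
\end{lemma}

\begin{proof}
The map $\cO[G(K)]\to\op{End}V$ is onto: $H$ gives the projectors to the lines
$\cO v(\xi)$, and $H^\vee$ permutes these lines transitively. The weight one
quotient of $\cO[G(K)]$ is free of rank $d^2$, so it equals $\op{End}V$. By
Theorem~\ref{input}, $\pi_*L$ is locally free of rank $d$, commutes with base
change and generates $L$. As a module over $\op{End}V$ it is $V\otimes\cN$,
where $\cN=\mathcal Hom_{G(K)}(V_T,\pi_*L)$ is invertible. The surjection
$V_Z\to L\otimes\pi^*\cN^{-1}$ defines an equivariant $\phi$, which is finite
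because $L$ is ample. It is unchanged by twisting $L$ and compatible with
isomorphisms. If the triple comes from a $K$-family, then $V_T\to\pi_*L$ is
nonzero on every fibre, hence an isomorphism, and we recover the given $\phi$.
\end{proof}

\section{The stable reduction theorem}\label{s:red}

\subsection{Abelian $K$-families}\label{abelian}
We call a $K$-family over a field \emph{abelian} if $\chi(L)=d$ and it is
geometrically a $g$-dimensional abelian variety on which $K$ acts by
translations. Then $G(K)$ maps to the theta group. The map $K\to K(L)$ is
injective because the commutator form on $K$ is nondegenerate, and both groups
have order $d^2$. So an abelian $K$-family belongs to $F$.

In any $K$-family, the points with abelian fibre form an open set. Indeed, near
such a point the family is smooth, so it has a section over a connected \'etale
neighbourhood. There it is an abelian scheme by \cite[Theorem~6.14]{MFK}, and
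$K$ acts by translations by rigidity \cite[Corollary~6.2]{MFK}.

\begin{thm}\label{reduction}
\begin{enumerate}
\item Let $R$ be a complete discrete valuation ring over $\cO$. After a finite
base change, any abelian $K$-family over $k(\eta)$ extends to an element of
$F(R)$.
\item Any element of $F(k)$ is a geometric closed fibre of an element of $F(R)$
with abelian generic fibre, for some such $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(P,\cL)$ be as in Theorem~\ref{input}. To give an isomorphism
$\cG(K)\simeq\cG(P,\cL)$ of central extensions is to give a symplectic
isomorphism $K\simeq K(P,\cL)$ and, for each standard generator of $K$, a lift
of its image having the same order $e_i$. These lifts form a
$\mu_{e_i}$-torsor. So the isomorphisms form a finite \'etale $S$-scheme.
Hence a Heisenberg action on the generic fibre extends over $S$. One on a
geometric closed fibre lifts, as does $\zeta_N$, after an unramified extension
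of $R$. Now apply Lemma~\ref{rigid}.
\end{proof}

\section{The complete invariant}\label{s:inv}

\subsection{Chow forms and resultants}\label{classical}
We use three classical facts.
\begin{enumerate}
\item[(a)] Let $W$ be a free $O_T$-module, and let $Z\subset\bP(W)$ be closed
and $T$-flat, with fibres of pure dimension $g$ and degree $\delta$. Locally on
$T$ it has a \emph{Chow form} $\Phi(\sigma_0,\dots,\sigma_g)$, with
coefficients in $O_T$ and homogeneous of degree $\delta$ in each
$\sigma_i\in W$. This form is defined up to a unit, compatibly with base change
and with isomorphisms of $W$. At a geometric point it vanishes exactly when the
$\sigma_i$ have a common zero on the fibre. See \cite[Chapter~5, \S4]{MFK} or
\cite[Chapter~II]{KnM76}.
\item[(b)] The \emph{resultant} $\Res$ of $m+1$ forms of given positive degrees
in $m+1$ variables is an integral polynomial in their coefficients, homogeneous
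in each form. Over $k$ it vanishes exactly when the forms have a common zero in
$\bP^m$. A linear change of variables multiplies it by a power of the
determinant. See \cite{J91}.
\item[(c)] A closed set $X$ of dimension at most $b$ in a projective space over
$k$ is determined by the set of $(b+1)$-tuples of linear forms with a common
zero on $X$. Indeed, $b+1$ general hyperplanes through a point outside $X$ have
no common point on $X$.
\end{enumerate}

\subsection{Frames}\label{frames}
Fix a multiple $n\geq2g+1$ of $N$, and put $r=dn^g$ and $m=r^2$. A $K$-family
$\pi:Z\to T$ is \emph{admissible} if every geometric fibre is reduced of pure
dimension $g$, has $\chi(L^a)=da^g$, and has $L^n$ very ample without higher
cohomology. Elements of $F(T)$ are admissible by Theorem~\ref{input}. For an
admissible family, $W=\pi_*L^n$ is locally free of rank $r$ and commutes with
base change. A \emph{frame} is a basis of $W$.

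Since $N|n$, the group $K$ acts on $L^n$ and on
\[
E=\Sym^nV\oplus E',\qquad E'=\bigoplus_{i=1}^r\cO[K]\,\epsilon_i .
\]
Let $\bV\subset\bP(E)$ be the inverse image of the Veronese subscheme
$\bP\subset\bP(\Sym^nV)$ under the linear projection, with the centre removed.
It is a vector bundle over $\bP$.

For any $w=(w_1,\dots,w_r)\in W^r$, let $u_w:E_T\to W$ be the equivariant map
which is $\phi^*$ on $\Sym^nV$ and sends $\epsilon_i$ to $w_i$. It defines an
equivariant lift
\[
\psi_w:Z\longrightarrow\bV_T\subset\bP(E)_T
\]
of $\phi$. If $w$ is a frame, then $\psi_w$ is a closed immersion.

\subsection{The forms $\Psi_J$}
Fix bases of $\Sym^nV$ and $E'$. Locally on $T$, choose a basis of $W$ and a
Chow form $\Phi$ of $Z\subset\bP(W)$. For $x=(x_0,\dots,x_g)\in E^{g+1}$ write
\[
\Phi_w(x):=\Phi(u_wx_0,\dots,u_wx_g)=\sum_j f_j(w)\,x^j,
\]
where $x^j$ runs over the monomials of degree $\delta=g!\,r$ in each $x_i$. Let
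$\nu_j$ be the total degree of $x^j$ in the coordinates along $E'$. Then $f_j$
is a homogeneous polynomial of degree $\nu_j$ in the $m$ entries of the matrix
$w$.

Fix a common multiple $D>0$ of the positive $\nu_j$. For every sequence
$J=(j_1,\dots,j_D)$ with $\nu_J:=\nu_{j_1}+\dots+\nu_{j_D}\leq D$, put
\[
\Psi_J(s,w)=s^{D-\nu_J}f_{j_1}(w)\cdots f_{j_D}(w).
\]
These are forms of degree $D$ on the space $\bP^m$ with coordinates $(s,w)$.
Neither $D$ nor the set of indices $J$ depends on $Z$. The frames are
identified, by $w\mapsto(1,w)$, with the affine open set $s\det w\neq0$.

\begin{lemma}\label{key}
Let $Z$ be an admissible family over $k$.
\begin{enumerate}
\item The forms $\Psi_J$ have no common zero, so they define a morphism $\Psi$
from $\bP^m$ to a fixed projective space.
\item The set $\psi_w(Z)$ can be recovered from the point $\Psi(1,w)$ alone.
\end{enumerate}
\end{lemma}

\begin{proof}
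We have $\Phi_w(x)=0$ exactly when the linear forms $x_0,\dots,x_g$ have a
common zero on $\psi_w(Z)$. So $\Phi_w$ is nonzero and determines this set, by
\ref{classical}(c). Since $\Phi_0\neq0$, there is an index $i$ with $\nu_i=0$
and $f_i\neq0$.

(1) If $s\neq0$, the form $s^Df_i^D$ does not vanish. Suppose $w\neq0$. If
$f_j(w)=0$ whenever $\nu_j>0$, then $\Phi_w=\Phi_0$, so $\psi_w(Z)=\psi_0(Z)$.
The linear forms $\epsilon_a$ vanish on this set, so each
$w_a=\psi_w^*\epsilon_a$ vanishes at every point of $Z$. As $Z$ is reduced,
$w=0$, a contradiction. Hence $f_j(w)\neq0$ for some $j$ with $\nu_j>0$, and
the form $f_j^{D/\nu_j}f_i^{D-D/\nu_j}$ does not vanish.

(2) Choose $i$ with $\nu_i=0$ such that the coordinate $f_i^D$ of $\Psi(1,w)$
is nonzero. The coordinates $f_i^{D-1}f_j(w)$ then give $\Phi_w$ up to a
scalar.
\end{proof}

\begin{defn}
For a vector $\ell=(\ell_J)$ write $\ell\Psi=\sum\ell_J\Psi_J$. With vectors of
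indeterminates $\ell_0,\dots,\ell_m$, form the resultants with respect to
$(s,w)$:
\begin{align*}
c'(Z)&=\Res(\ell_0\Psi,\ \ell_1\Psi,\dots,\ell_m\Psi),\\
c''(Z)&=\Res(s\det w,\ \ell_1\Psi,\dots,\ell_m\Psi).
\end{align*}
These are forms in the $\ell_i$ of fixed degrees, with coefficients in $O_T$.
By Lemma~\ref{key}(1) they are nonzero at every point of $T$. Other choices of
$\Phi$ and of the basis of $W$ multiply them by units. So for every admissible
family $Z$ over $T$ their coefficients define a morphism
\[
c(Z)=(c'(Z),c''(Z)):T\longrightarrow\Pi
\]
to a fixed product $\Pi$ of two projective spaces over $\cO$. It depends only
on the isomorphism class of $Z$ and commutes with base change.
\end{defn}

The first resultant separates isomorphism classes. The second will be used in
Lemma~\ref{slice} to single out finitely many frames.

\begin{thm}\label{complete}
Admissible families $Z_1$, $Z_2$ over $k$ with $c(Z_1)=c(Z_2)$ are isomorphic.
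\end{thm}

\begin{proof}
By \ref{classical}(b) and (c), $c'$ determines the image of $\Psi$. So the two
morphisms $\Psi_1$ and $\Psi_2$ have the same irreducible image. The frames of
each $Z_i$ map onto a dense constructible subset of it. These two subsets meet,
so $\Psi_1(1,w)=\Psi_2(1,w')$ for some frames $w$ of $Z_1$ and $w'$ of $Z_2$.
By Lemma~\ref{key}(2) the reduced subschemes $\psi_w(Z_1)$ and $\psi_{w'}(Z_2)$
coincide. Then $\psi_{w'}^{-1}\psi_w$ is an equivariant isomorphism over
$\bP_k$.
\end{proof}

\section{The scheme parametrizing TSQASes}\label{s:par}

\subsection{The scheme $\cH$}
A $K$-stable closed subscheme of $\bV_T$ which is proper and flat over $T$ is
proper and affine over $\bP_T$, so it is a $K$-family. Let $\cH$ be the
subscheme of the Hilbert scheme of $\bP(E)$ parametrizing those which are
admissible. Being $K$-stable and lying in $\bV$ are locally closed conditions.
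Admissibility fixes the Hilbert polynomial, and is open by semicontinuity and
\cite[IV, 12.2.1]{EGA}. So $\cH$ is quasi-projective over $\cO$.

Let $\cZ$ be the universal family and $\epsilon=(\epsilon_i|_\cZ)$. The
inclusion of $\cZ$ is $\psi_\epsilon$. A frame $w$ of an admissible family $Z$
over $T$ defines a morphism $T\to\cH$, under which $(\cZ,\epsilon)$ pulls back
to $(Z,w)$.

\subsection{The schemes $C$ and $U$}
Write $c:\cH\to\Pi$ for $c(\cZ)$. Let $\cH^\ab\subset\cH$ be the abelian locus,
which is open by \ref{abelian}. With reduced structures, put
\[
C=\overline{c(\cH^\ab)}\subset\Pi,\qquad U=c^{-1}(C)\subset\cH,
\]
and let $q:U\to C$ be the restriction of $c$.

\begin{lemma}\label{points}
The invariant $c$ is a bijection from $F(k)$ onto $C(k)$. The restriction
$\cZ_U$ belongs to $F(U)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{reduction}(2), $c$ maps $F(k)$ into $C(k)$, and by
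Theorem~\ref{complete} it is injective.

The constructible set $c(\cH^\ab)$ contains a dense open subset $C^\circ$ of
$C$, and every $k$-point of $C^\circ$ is attained. Let $y\in C(k)$ lie outside
$C^\circ$. Choose a one-dimensional integral quotient of the local ring of $C$
at $y$ whose generic point lies in $C^\circ$. Normalize, localize and complete
it. By the Krull--Akizuki theorem we get a complete discrete valuation ring $R$,
a morphism $\gamma:\Spec R\to C$ with $\gamma(\eta)\in C^\circ$, and an
embedding $k(0)\subset k$ inducing $y$. After a finite base change,
$\gamma(\eta)$ lifts to $\cH^\ab$, and the corresponding abelian family extends
to some $P\in F(R)$ by Theorem~\ref{reduction}(1). The morphisms $c(P)$ and
$\gamma$ agree at $\eta$, so they are equal. Thus $c(P\otimes k)=y$.

Every geometric fibre of $\cZ_U$ therefore has the invariant of an element of
$F(k)$, and is isomorphic to that element by Theorem~\ref{complete}.
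\end{proof}

\begin{lemma}\label{slice}
There is an \'etale covering of $C$ by affine schemes $C_1$ with the following
properties.
\begin{enumerate}
\item For an admissible family $Z$ over $T$ and a lift $T\to C_1$ of $c(Z)$,
the bundle of frames has a closed subscheme $\Sigma(Z)$ which is finite and
surjective over $T$. It is compatible with isomorphisms and base change.
\item $U\times_CC_1$ has a closed subscheme $X$ which is finite and surjective
over $C_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second component of a point $y\in C$ is a nonzero polynomial $c''$. It takes
a nonzero value at some $(\ell_1,\dots,\ell_m)$ defined over a finite separable
extension of the residue field. Lift the $\ell_i$ to an affine \'etale
neighbourhood $C_1$ of $y$ on which this value is invertible.

(1) In the $\bP^m$-bundle with coordinates $(s,w)$, let $\Sigma(Z)$ be defined
by $\ell_1\Psi=\dots=\ell_m\Psi=0$. It is projective over $T$, and surjective
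because there are only $m$ equations. By the choice of the $\ell_i$ it does not
meet $s\det w=0$. So it consists of frames and is affine over $T$. Hence it is
finite.

(2) Let $X'\subset U\times_CC_1$ be the closed set where $(1,\epsilon)$ lies in
$\Sigma(\cZ)$. By Lemma~\ref{points} and Theorem~\ref{complete}, a geometric
fibre of $X'\to C_1$ consists of the subschemes $\psi_w(Z)$ with
$w\in\Sigma(Z)$, for a single $Z\in F(k)$. So it is finite and nonempty. Let
$X$ be the reduced closure of the abelian locus of $X'$. Then $X\to C_1$ is
quasi-finite, and it is dominant because $c(\cH^\ab)$ is dense in $C$.

It remains to show that $X\to C_1$ is proper. In the valuative criterion it
suffices to test morphisms $\Spec R\to C_1$, with $R$ a discrete valuation
ring, together with a lift of $\eta$ to a generic point of $X$
\cite[II, 7.3.10(ii)]{EGA}. We may replace $R$ by a discrete valuation ring
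dominating it. Generic points of $X$ are abelian, so we may assume that the
family over $\eta$ extends to some $P\in F(R)$. The given morphism to $C_1$
lifts $c(P)$, since it does so at $\eta$. As $\Sigma(P)$ is finite over $R$,
its point $\epsilon$ over $\eta$ extends to a frame of $P$. This frame gives a
morphism $\Spec R\to\cH\times_\cO C_1$ extending the given lift. It factors
through the closed subscheme $X$.
\end{proof}

\section{The coarse moduli scheme}\label{s:mod}

Put $\cR=(U\times_CU)_\red$, with projections $p_1,p_2$ to $U$. Let
$\cA\subset q_*O_U$ be the kernel of $p_1^*-p_2^*$, that is, the algebra of
functions which are constant on the geometric fibres of $q$. It is
quasi-coherent and commutes with \'etale base change on $C$. Define
\[
M=\Spec_C\cA,
\]
and let $p:U\to M$ be the natural morphism.

\begin{lemma}\label{finite}
The scheme $M$ is reduced, and $M\to C$ is finite and bijective on geometric
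points. For $C_1$ and $X$ as in Lemma~\ref{slice}, the morphism
$X\to M\times_CC_1$ is finite and surjective.
\end{lemma}

\begin{proof}
Since $U$ is reduced, so is $M$. Since $X$ meets every geometric fibre of $q$
over $C_1$, the restriction $\cA(C_1)\to\Gamma(X,O_X)$ is injective. Hence
$\cA(C_1)$ is finite over $\Gamma(C_1,O_{C_1})$, and $X\to M\times_CC_1$ is
finite and surjective. So every $k$-point of $M$ over a given $k$-point of $C$
comes from the fibre of $q$. That fibre is nonempty, and $p$ is constant on it.
\end{proof}

The next two lemmas give the universal property for arbitrary algebraic spaces
$Y$ over $\cO$. No separation or finiteness condition is imposed on $Y$.

\begin{lemma}\label{epi}
Let $T$ be reduced and $T'\to T$ finite and surjective.
\begin{enumerate}
\item If $T'\to T$ factors through a monomorphism $I\to T$ which is locally of
finite type, then $I\simeq T$.
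\item Two morphisms $T\to Y$ which agree on $T'$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $T'\to I$ is surjective, so $I\to T$ is proper. A proper monomorphism
is a closed immersion, and this one is surjective onto a reduced scheme. For
(2), apply (1) to the pullback of the diagonal of $Y$.
\end{proof}

\begin{lemma}\label{descent}
Any morphism $\beta:U\to Y$ with $\beta p_1=\beta p_2$ on $\cR$ factors
uniquely through $p$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemmas~\ref{finite} and~\ref{epi}(2), and it persists
after \'etale base change on $C$. So local factorizations glue, and we may
freely replace $C$ by an \'etale neighbourhood of a given point $y\in C(k)$. In
particular we may assume that a closed subscheme $X\subset U$ is finite and
surjective over $C$. For affine $Y$ the assertion is the definition of $\cA$.
We reduce to that case.

The morphism $\beta$ sends $U_y(k)$ to a single point of $Y(k)$. Choose an
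affine scheme $Y'$, \'etale over $Y$, and a lift $v\in Y'(k)$ of this point.
Over the strict henselization of $C$ at $y$, the scheme $X$ is a disjoint union
of strictly local schemes, one for each point of $X_y(k)$. Hence, over an
\'etale neighbourhood of $y$, the restriction $\beta|_X$ lifts to a morphism
$\beta':X\to Y'$ sending $X_y(k)$ to $v$. The two pullbacks of $\beta'$ to
$(X\times_CX)_\red$ lift the same morphism to $Y$, so the locus where they
agree is open. It contains the fibre over $y$. Since $X$ is finite over $C$,
they agree everywhere after shrinking $C$.

Now consider the $U$-morphism
\[
(U\times_CX)_\red\longrightarrow U\times_YY',\qquad
(u,x)\longmapsto(u,\beta'(x)).
\]
Its source is finite and surjective over $U$, and its target is a scheme
\'etale and separated over $U$. So its reduced image $I$ is a closed subscheme,
unramified over $U$. As $\beta'$ is constant on the geometric fibres of
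$X\to C$, the morphism $I\to U$ is injective on geometric points. It is
therefore a monomorphism, and an isomorphism by Lemma~\ref{epi}(1). Thus
$\beta$ lifts to a morphism $U\to Y'$ which is constant on the geometric fibres
of $q$. By the affine case this lift factors through $p$.
\end{proof}

\begin{defn}
A morphism of functors $f:F\to M$ on reduced algebraic spaces over $\cO$ makes
$M$ a \emph{coarse moduli space} of $F$ if
\begin{enumerate}
\item[(a)] $F(k)\to M(k)$ is bijective for every $k$;
\item[(b)] every morphism $\tau:F\to Y$ to an algebraic space over $\cO$
factors uniquely through $f$.
\end{enumerate}
In \cite{N01} condition (b) is required for reduced $Y$ only.
\end{defn}

\begin{thm}
The reduced projective $\cO$-scheme $SQ^{toric}_{g,K}:=M$ is a coarse moduli
space of $F=\mathcal{SQ}^{toric}_{g,K}$.
\end{thm}

\begin{proof}
By Lemma~\ref{finite}, $M$ is reduced and finite over the projective scheme
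$C$. So it is projective.

Let $T$ be reduced and $Z\in F(T)$. Locally on $T$, a frame gives a morphism to
$\cH$, which factors through $U$ by Lemma~\ref{points}. Thus $Z$ is locally a
pullback of $\cZ_U$. Any two local morphisms to $U$ which induce $Z$ have the
same composite $c(Z)$ with $q$. They therefore define a morphism to $\cR$, and
have the same composite with $p$. These composites glue to a morphism
$f(Z):T\to M$. This defines $f:F\to M$, with $f(\cZ_U)=p$. Condition (a)
follows from Lemmas~\ref{points} and~\ref{finite}.

Given $\tau:F\to Y$, put $\beta=\tau(\cZ_U):U\to Y$. We claim that
$\beta p_1=\beta p_2$. It suffices to check this on $\cR_1=\cR\times_CC_1$,
with $C_1$ as in Lemma~\ref{slice}. Let $Z_1$ and $Z_2$ be the two pullbacks of
$\cZ_U$ to $\cR_1$. Let $T'$ be the reduced closed subscheme of
$\Sigma(Z_1)\times_{\cR_1}\Sigma(Z_2)$ where the two frames define the same
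point of $\cH$. It is finite over $\cR_1$. It is also surjective, because $Z_1$
and $Z_2$ have isomorphic geometric fibres by Theorem~\ref{complete}. Over $T'$
the families $Z_1$ and $Z_2$ are isomorphic, so $\tau(Z_1)$ and $\tau(Z_2)$
agree there. The claim follows from Lemma~\ref{epi}(2).

By Lemma~\ref{descent} there is a unique $\bar\beta:M\to Y$ with
$\beta=\bar\beta p$. Since every family is locally a pullback of $\cZ_U$, this
equation is equivalent to $\tau=\bar\beta f$. This proves (b), and with it
Theorem~\ref{main}.
\end{proof}

\end{document}
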